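\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{APthm}{Theorem}
\renewcommand{\theAPthm}{\Alph{APthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{A Short Proof of Ben-Ari's Eigenvalue Asymptotics for Brownian Motion with Degenerate Instantaneous Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian particle in an interval is killed at the endpoints and jumps to a uniformly chosen point at rate $\gamma V(x)$, where $V$ may vanish like a power at the endpoints. Ben-Ari determined the order of the principal eigenvalue of the generator as $\gamma\to\infty$. We give a short proof of his theorem. The reciprocal of the eigenvalue is compared with the mean exit time, which is read off from the single equation $-\frac12 g''+\gamma Vg=1$. The estimates use only Taylor's formula, integration by parts and the maximum principle.
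\end{abstract}

\section{Introduction and Statement of Results}

Brownian motion with random jumps was studied by Pinsky \cite{P1} for a constant jump rate and by Arcusin and Pinsky \cite{AP} for a variable one; general diffusions are treated in \cite{P2}. We are concerned with the one-dimensional model. Let $D=(0,1)$, let $\mu$ be Lebesgue measure on $D$, let $V\in C[0,1]$ be positive on $D$, and let $\gamma>0$. The process $X$ moves as a Brownian motion, jumps at rate $\gamma V(X(t))$ to an independent point with law $\mu$, and is killed at the time $\tau$ when it reaches $\partial D$. Its generator is $-L$, where
$$
Lu:=-\frac12u''+\gamma V\Big(u-\int u\Big),\qquad u(0)=u(1)=0.
$$
Integrals without limits are taken over $D$ with respect to $\mu$.

The principal eigenvalue $\lambda_0=\lambda_0(\gamma)$ is the eigenvalue of $L$ that has an eigenfunction $u\in C^2[0,1]$ positive on $D$. If $P_x^\gamma$ and $E_x^\gamma$ denote probability and expectation for the process started at $x$, then
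\begin{equation}\label{eq:rate}
\lambda_0(\gamma)=-\lim_{t\to\infty}\frac1t\ln P_x^\gamma(\tau>t),\qquad x\in D.
\end{equation}
The existence of $\lambda_0$ and formula \eqref{eq:rate} are standard. Since \cite{AP} states them under stronger assumptions on $V$, we check them in the Appendix.

When the jump rate is bounded away from zero, $\lambda_0$ has order $\sqrt\gamma$. We quote the result, in our setting, for comparison only.

\begin{APthm}[\cite{AP}, Theorem 1]
If $V$ is smooth and positive on $[0,1]$, then
$$
\lim_{\gamma\to\infty}\frac{\lambda_0(\gamma)}{\sqrt\gamma}=\frac{V(0)^{-1/2}+V(1)^{-1/2}}{\sqrt2\int V^{-1}}.
$$
\end{APthm}

Arcusin and Pinsky asked what happens if $V$ vanishes on the boundary, and Ben-Ari \cite{B} found the answer for the interval. Below, $f_1\asymp f_2$ means that $f_1/f_2$ stays between two positive constants in the limit under consideration.

The answer can be guessed as follows. Suppose that $V(x)\asymp x^\alpha$ near $0$. From $x$, the particle needs a time of order $x^2$ to reach $0$ and waits a time of order $1/(\gamma x^\alpha)$ for a jump. The two times agree at $x=r:=\gamma^{-1/(\alpha+2)}$. A run started from $\mu$ should therefore end at the boundary, rather than in a jump, with probability of order $r$, and its mean duration should be of order $I:=\int_r^{1/2}(\gamma x^\alpha)^{-1}dx$. This suggests that $\lambda_0\asymp r/I$, which is the content of the theorem.

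\begin{theorem}[Ben-Ari \cite{B}]\label{th:main}
Let $0\le\alpha'\le\alpha<\infty$. Suppose that $V\in C[0,1]$ is positive on $D$, that $V(x)\asymp x^\alpha$ as $x\to0^+$, and that $V(x)\asymp(1-x)^{\alpha'}$ as $x\to1^-$. Then, as $\gamma\to\infty$,
\begin{equation}\label{eq:main}
\lambda_0(\gamma)\asymp
\begin{cases}
\gamma^{(\alpha+1)/(\alpha+2)},&\alpha<1;\\
\gamma^{2/3}/\ln\gamma,&\alpha=1;\\
\gamma^{2/(\alpha+2)},&\alpha>1.
\end{cases}
\end{equation}
\end{theorem}

Our contribution is the proof, on which we make three comments.

\begin{enumerate}
\item The only earlier proof we know is that of \cite{B}. It locates the blow-up of $E^\gamma_\mu e^{\lambda\tau}$ by estimating two Feynman--Kac expectations with potential $\gamma V-\lambda$. This potential changes sign, and much of the work there goes into stopping time arguments that control the expectations. Here $\lambda$ is removed at the outset by Proposition \ref{pr:mean}. What remains is one equation with a nonnegative potential, and all values of $\alpha$ are treated together. The possibility of a non-probabilistic analysis was raised in \cite[Section 2]{B}.

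\item Write $d(x):=\min(x,1-x)$. Because $\alpha'\le\alpha$ and $V$ is bounded, continuous and positive on $D$, there are constants $a,b>0$ such that
\begin{equation}\label{eq:V}
a\,d(x)^\alpha\le V(x)\le b\,x^\alpha,\qquad x\in D.
\end{equation}
We use nothing about $V$ except its continuity and \eqref{eq:V}.

\item Several ingredients are borrowed. The scale $r$ comes from \cite{B}, and Proposition \ref{pr:crude} is a version of \cite[Proposition 2]{B}, proved here by Sturm's comparison argument. The ratio $p/m$ below is the value at $\lambda=0$ of the right-hand side of the fixed point equation for $\lambda_0$ in \cite[Lemma 1]{AP}. The function $g$ is the torsion function of a Schr\"odinger operator, called the landscape function in \cite{FM}. The upper bound on $1/\lambda_0$ in Proposition \ref{pr:mean} is a form of the Donsker--Varadhan inequality \cite{DV}, and its proof adapts the maximum principle argument recalled in \cite{LS}.
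\end{enumerate}

Section \ref{sec:mean} bounds $\lambda_0$ in terms of three numbers attached to $g$. Section \ref{sec:comp} estimates these numbers, and Section \ref{sec:proof} deduces Theorem \ref{th:main}.

\section{The Mean Exit Time}\label{sec:mean}

Put $q:=\gamma V$ and $Hf:=-\frac12f''+qf$. Normalize the principal eigenfunction by $\int u=1$, so that
\begin{equation}\label{eq:eigen}
Hu=q+\lambda_0u,\qquad u(0)=u(1)=0,\qquad u>0\mbox{ on }D.
\end{equation}
We first record a rough upper bound.

\begin{prop}\label{pr:crude}
For every $\ell\in(0,1)$ we have $\lambda_0\le\frac{\pi^2}{2\ell^2}+\max_{[0,\ell]}q$.
\end{prop}

\begin{proof}
Let $s(x):=\sin(\pi x/\ell)$. Since $\lambda_0u\le Hu$, two integrations by parts give
$$
\lambda_0\int_0^\ell us\le\int_0^\ell sHu=\int_0^\ell\Big(\frac{\pi^2}{2\ell^2}+q\Big)us-\frac{\pi}{2\ell}u(\ell).
$$
Drop the last term and divide by $\int_0^\ell us>0$.
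\end{proof}

The operator $H$ obeys the maximum principle: if $f\in C^2[0,1]$, $Hf\ge0$ and $f(0),f(1)\ge0$, then $f\ge0$. Indeed, on a component of $\{f<0\}$ the function $f$ would be concave and vanish at both ends, which is impossible. Hence the Dirichlet problem for $H$ is uniquely solvable. For $f\in C[0,1]$, let $Gf\in C^2[0,1]$ be the solution of $H(Gf)=f$ that vanishes at $0$ and $1$. Then $G$ preserves order, and integration by parts gives $\int f_1\,Gf_2=\int f_2\,Gf_1$. Define
$$
g:=G1,\qquad k:=Gq,\qquad M:=\max g,\qquad m:=\int g,\qquad p:=\int(1-k).
$$
We have $g\ge0$, and $0\le k\le1$ because $H(1-k)=0$. Also $p>0$, since $k(0)=0$. From $\int k=\int qg=\int(1+\frac12g'')$ we get
\begin{equation}\label{eq:flux}
p=\frac{g'(0)-g'(1)}2.
\end{equation}

In terms of the process, $m$ is the mean duration of a run started from $\mu$, and $p$ is the probability that the run ends at the boundary. Thus $m/p=E_\mu^\gamma\tau$, as is familiar for processes with restart \cite{PR}. The proof of Theorem \ref{th:main} does not rely on this interpretation.

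\begin{prop}\label{pr:mean}
$\displaystyle\Big|\frac1{\lambda_0}-\frac mp\Big|\le M.$
\end{prop}

\begin{proof}
Apply $G$ to \eqref{eq:eigen}, and then integrate, using $\int u=1$ and $\int Gu=\int gu$. This gives
\begin{equation}\label{eq:two}
u=k+\lambda_0Gu\qquad\mbox{and}\qquad p=\lambda_0\int gu.
\end{equation}
In particular $\lambda_0>0$, and so $u\ge k$. Therefore
$$
\frac p{\lambda_0}\ge\int gk=m-\int g(1-k)\ge m-Mp,
$$
which is one of the two inequalities. For the other, let $U:=\max u$. Since $Gu\le Ug\le UM$, the identities \eqref{eq:two} yield $U\le1+\lambda_0MU$ and $p\le\lambda_0mU$. Hence
$$
1\le\frac1U+\lambda_0M\le\lambda_0\Big(\frac mp+M\Big),
$$
as required.
\end{proof}

\section{Torsion Function Computations}\label{sec:comp}

As in the Introduction, let
$$
r:=\gamma^{-\frac1{\alpha+2}},\qquad I:=\int_r^{1/2}\frac{dx}{\gamma x^\alpha},
$$
and take $\gamma$ so large that $r\le\frac14$. We write $A_1\lesssim A_2$ if $A_1\le CA_2$ for a constant $C$ depending only on $a,b,\alpha$. Since $\gamma r^\alpha=r^{-2}$, restricting the integral to $[r,2r]$ shows that
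\begin{equation}\label{eq:rI}
r^3\lesssim I.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $M\lesssim r^2$, $p\lesssim r$ and $m\lesssim I$.
\end{lemma}

\begin{proof}
Since $g''=2qg-2\ge-2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
g(y)\ge g(x)+g'(x)(y-x)-(y-x)^2,\qquad x,y\in[0,1].
\end{equation}
Let $x_0\in D$ be a maximum point of $g$. Taking $x=x_0$ and $y$ the nearest endpoint, we find $M\le d(x_0)^2$. Moreover $g''(x_0)\le0$, so by \eqref{eq:V},
$$
1\ge q(x_0)M\ge a\gamma\,d(x_0)^\alpha M\ge a\gamma M^{(\alpha+2)/2}.
$$
Thus $M\lesssim r^2$.

Next, average \eqref{eq:taylor} over the two choices $(x,y)=(0,r)$ and $(x,y)=(1,1-r)$. By \eqref{eq:flux}, this gives $M\ge pr-r^2$. Thus $p\lesssim r$.

Finally, $m=\int gHg=\frac12\int(g')^2+\int qg^2\ge\int qg^2$. Integrating the inequality $2g\le qg^2+1/q$ over $[r,1-r]$, and $2g\le2M$ over the rest of $D$, we obtain
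$$
2m\le m+\int_r^{1-r}\frac{dx}{q(x)}+4rM\le m+\frac{2I}a+4rM.
$$
Since $rM\lesssim r^3\lesssim I$, it follows that $m\lesssim I$.
\end{proof}

Both of the matching lower bounds come from one comparison function.

\begin{lemma}\label{lem:lower}
We have $p\gtrsim r$ and $m\gtrsim I$.
\end{lemma}

\begin{proof}
Let
$$
\psi(x):=\frac{x(1-x)}{\gamma(x+r)^{\alpha+1}}.
$$
By \eqref{eq:V}, $q\psi\le b$. Also,
\begin{align*}
-\frac\gamma2\psi''(x)&=\frac1{(x+r)^{\alpha+1}}+\frac{(\alpha+1)(1-2x)}{(x+r)^{\alpha+2}}-\frac{(\alpha+1)(\alpha+2)x(1-x)}{2(x+r)^{\alpha+3}}\\
&\le\frac{\alpha+2}{r^{\alpha+2}}=(\alpha+2)\gamma.
\end{align*}
So $H\psi\le B:=\alpha+2+b$, and the maximum principle gives $g\ge\psi/B$.

Both functions vanish at $0$, so $g'(0)\ge\psi'(0)/B=r/B$. As $g'(1)\le0$, \eqref{eq:flux} yields $p\ge r/(2B)$. On $[r,\frac12]$ we have $\psi(x)\ge2^{-\alpha-2}/(\gamma x^\alpha)$, and so $m\ge2^{-\alpha-2}I/B$.
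\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $m/p\asymp I/r$ and $M\lesssim r^2$. Now $r^2\lesssim I/r$ by \eqref{eq:rI}. Also $r^2\lesssim1/\lambda_0$, because Proposition \ref{pr:crude} with $\ell=r$ gives $\lambda_0\le(\frac{\pi^2}2+b)r^{-2}$. Therefore Proposition \ref{pr:mean} yields
$$
\frac1{\lambda_0}\le\frac mp+M\lesssim\frac Ir
\qquad\mbox{and}\qquad
\frac Ir\lesssim\frac mp\le\frac1{\lambda_0}+M\lesssim\frac1{\lambda_0}.
$$
We have shown that
$$
\lambda_0\asymp\frac rI=\frac{\gamma r}{\int_r^{1/2}x^{-\alpha}\,dx}.
$$
The last integral is of order $1$ if $\alpha<1$, of order $\ln\gamma$ if $\alpha=1$, and of order $r^{1-\alpha}$ if $\alpha>1$. Substituting $r=\gamma^{-1/(\alpha+2)}$ gives \eqref{eq:main}.
\end{proof}

\section*{Appendix: The Definition of $\lambda_0$}

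We check the two background facts mentioned in the Introduction, both of which are taken as known in \cite{B}. Here $\gamma$ is fixed, and constants may depend on it. The function $k$ is nonzero and concave, since $k''=-2q(1-k)$. Hence $k(x)\ge c\,d(x)$ for some $c>0$.

\medskip\noindent\emph{Existence.}
Let $\nu>0$ be the least Dirichlet eigenvalue of the Sturm--Liouville operator $H$, with eigenfunction $\varphi>0$. For $0\le\lambda<\nu$, the solution of $(H-\lambda)u_\lambda=q$ with zero boundary values is $u_\lambda=\sum_{n\ge0}\lambda^nG^nk\ge k$, the series converging in $L^2$. The integral $\int u_\lambda$ is continuous in $\lambda$ and equals $1-p<1$ at $\lambda=0$. It tends to infinity as $\lambda\uparrow\nu$, because $\int u_\lambda\varphi=(\nu-\lambda)^{-1}\int q\varphi$. So it equals $1$ for some $\lambda$, and this gives a solution of \eqref{eq:eigen}.

\medskip\noindent\emph{Formula \eqref{eq:rate}.}
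Let $(\lambda_0,u)$ be any solution of \eqref{eq:eigen} with $\int u=1$. The function $w:=g+\frac mpk$ has $\int w=m/p$, and hence $Lw=1$. Dynkin's formula, applied to $w$ and to $u$, gives
$$
E_x^\gamma\tau=w(x),\qquad E_x^\gamma\big(u(X(t));\tau>t\big)=e^{-\lambda_0t}u(x).
$$
The second identity implies $P_x^\gamma(\tau>t)\ge e^{-\lambda_0t}u(x)/\max u$. In the other direction, $w$ is Lipschitz and vanishes at the endpoints, while $u\ge k\ge c\,d$, so $w\le Cu$ for some $C$. By the Markov property and Markov's inequality,
$$
P_x^\gamma(\tau>t+1)\le E_x^\gamma\big(w(X(t));\tau>t\big)\le Ce^{-\lambda_0t}u(x).
$$
This proves \eqref{eq:rate}, and with it the uniqueness of $\lambda_0$.

\end{document}
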